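\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=1.1in]{geometry}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{A criterion for the existence of thermodynamically stable asymptotically flat black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that thermodynamically stable asymptotically flat black holes are generic in Einstein-Maxwell-scalar gravity. We work in spherical symmetry, in any dimension $D\geq4$, with any number of scalars and a non-negative potential that has a unique Minkowski vacuum. Under two further conditions on the couplings, we prove that a locally stable black hole of maximal entropy exists if and only if some configuration has $M<|Q|$. This criterion does not involve the potential, and it holds whenever the gauge coupling is not stationary at the vacuum. The stable black holes then fill an open region of the $(T,\Phi)$ plane. There they dominate flat space and all other static spherical black holes, and they have no growing spherical modes. For massive scalars in $D\geq6$, they generically reach arbitrarily large masses. The proof is variational and requires no exact solution.
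\end{abstract}

\tableofcontents

\section{Introduction}

A black hole radiates at a definite temperature \cite{Hawking}, but it can remain in equilibrium with a reservoir only if its response functions are positive. In flat spacetime the standard solutions fail this test. The Schwarzschild black hole has negative heat capacity, and for the Reissner-Nordstr\"om (RN) black hole the heat capacity $C_Q$ and the isothermal permittivity $\epsilon_T$ have opposite signs. The two classic remedies, a cavity \cite{York} and a negative cosmological constant \cite{HawkingPage}, both give up asymptotic flatness.

Astefanesei, Ballesteros, Cabrera, Casanova and Rojas \cite{source} analyzed two exact families that are stable without either device. One consists of charged black holes in five-dimensional Gauss-Bonnet (GB) gravity. The other consists of the four-dimensional hairy black holes of \cite{AAM}, whose stability was first found in \cite{ACGR}. The dynamical stability of the latter was studied in \cite{ABHRS}, where it was also observed that all the thermodynamically stable ones have $M<|Q|$. The analysis was extended in \cite{ABGR} to other exponential couplings, each with its own exactly solvable potential. Stable black holes, including some that are preferred over flat space, also occur when the Maxwell Lagrangian is replaced by a power of itself \cite{GHM}.

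All of these results rest on closed-form solutions, and the models are correspondingly special. The dilaton potential of \cite{source}, for instance, has no mass term and is unbounded below. It is therefore not clear from them which theories have stable black holes. Hair alone is not enough, even when it is dynamically and entropically preferred \cite{SHR}.

In this work, we answer this question for a class of Einstein-Maxwell-scalar theories with two free functions, the potential and the gauge coupling. We normalize the charge so that extremal RN has $M=|Q|$, and we denote by $\Phi_*$ the infimum of $M/|Q|$ over spherically symmetric configurations. We prove that $\Phi_*$ depends only on the gauge coupling, and that there are two possibilities. If $\Phi_*=1$, the black holes of maximal entropy are the RN solutions, and they are unstable. If $\Phi_*<1$, which is the generic case, there is a stable black hole for every electric potential $\Phi_*<|\Phi|<1$ and every sufficiently low temperature. It has maximal entropy for its mass and charge, and its grand potential is lower than that of flat space. To our knowledge, no general existence result of this kind was available.

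The mechanism is simple. Small black holes do not feel the scalar potential, so their mass-to-charge ratio can approach $\Phi_*$. Large ones pin the scalars to the vacuum, so their ratio cannot be much below one. For $\Phi_*<\Phi<1$, the quantity $M-\Phi Q$ is then negative for some small charges and positive for all large ones, and it should have a minimum in between. Most of our work goes into proving that, at non-zero temperature, this minimum is attained by a regular black hole.

Several ingredients come from earlier work. The two regimes just described are familiar for a massive dilaton \cite{GregoryHarvey,HorneHorowitz} and from discussions of the weak gravity conjecture with stabilized moduli \cite{HHRR}. The first correction to the small-charge regime was recently obtained, for the string coupling, in \cite{Benakli}. The characterization of static black holes as extrema of the mass goes back to \cite{SudarskyWald,HeuslerStraumann}, and the off-shell thermodynamic potential to \cite{York,BBWY}. A minimization of the mass has also recently been used to identify black holes of maximal entropy in anti-de Sitter spacetime \cite{AdSmax}.

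The plan of the paper is the following. In Section \ref{sec2}, we define the theories, write the mass as a functional, and study the ratio $M/|Q|$. In Section \ref{sec3}, we construct the stable black holes, obtain the low-temperature phase diagram, and prove the converse. Section \ref{sec4} contains examples, and Section \ref{disc} compares the result with \cite{source} and states its limitations. Appendix \ref{appA} gives a lower bound on $\Phi_*$ and its exact value for exponential couplings. Appendix \ref{appB} treats spherical perturbations.

\section{Black holes in Einstein-Maxwell-scalar theory}
\label{sec2}

We set $G=c=1$ and $n=D-3\geq1$, and consider the action
\begin{equation}
I=\frac{1}{16\pi}\int d^Dx\sqrt{-g}\left[R-(n+1)|\partial\phi|^2-n(n+1)V(\phi)-\frac{n+1}{2n}\frac{F^2}{W(\phi)}\right].
\label{action}
\end{equation}
The scalars take values in $\mathbb{R}^k$, and $\nabla$ will denote the gradient in field space. The functions $V$ and $W$ are at least $C^2$, with $W>0$ and $W(0)=1$. We assume throughout:
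\begin{itemize}
\item[(H1)] $V(0)=0$, and $V(\phi)>0$ for $\phi\neq0$.
\item[(H2)] $\phi\cdot\nabla V\geq c_VV$ near $\phi=0$, for some $c_V>0$.
\item[(H3)] There is an $a\in(0,n)$ such that, for every $L>0$, the function $We^{2a|\phi|}$ has a positive lower bound on the set $\{V^nW\leq L\}$.
\end{itemize}
By (H1), the matter obeys the dominant energy condition. Condition (H2) holds if $V$ is convex near the vacuum, in particular for massive scalars. Condition (H3) will prevent the horizon from shrinking to zero size. It holds for any $V$ if $W\geq\mathrm{const}\times e^{-2a|\phi|}$ with $a<n$, and for any $W$ if $V^nW\to\infty$ as $|\phi|\to\infty$.

For static, spherically symmetric, electrically charged fields we write
\begin{equation}
ds^2=-\sigma^2Ndt^2+\frac{dr^2}{N}+r^2d\Sigma_{n+1}^2,\qquad F_{rt}=\frac{nq\,\sigma W}{r^{n+1}},
\label{ansatz}
\end{equation}
which solves the Maxwell equation. It is convenient to introduce
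\begin{equation}
x=r^n,\qquad P=x\sigma N,\qquad u(x,\phi)=x^{2/n}V(\phi)+\frac{q^2W(\phi)}{x^2}.
\end{equation}
With a prime denoting $d/dx$, the equations of motion are
\begin{equation}
\sigma'=nx|\phi'|^2\sigma,\qquad P'=\sigma(1-u),\qquad 2n(xP\phi')'=\sigma\nabla u.
\label{eom}
\end{equation}
The angular Einstein equation follows from these by the Bianchi identity.

By a \emph{static black hole} we mean a $C^2$ solution on $[x_h,\infty)$, with $x_h=r_h^n>0$ and $\sigma>0$, such that $P$ has a simple zero at $x_h$ and is positive outside. At infinity we require $\phi\to0$, $\sigma\to1$ and $x(1-N)\to\mu<\infty$. The mass, charge and entropy are
\begin{equation}
M=\frac{\gamma\mu}{2},\qquad Q=\gamma q,\qquad S=\frac{2\pi\gamma}{n+1}r_h^{n+1},\qquad \gamma\equiv\frac{(n+1)\Omega_{n+1}}{8\pi},
\label{charges}
\end{equation}
where $\Omega_{n+1}$ is the area of the unit sphere. The Hawking temperature and the electric potential are
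\begin{equation}
T_H=\frac{n\,\sigma_h(1-u_h)}{4\pi r_h},\qquad \Phi_H=q\int_{x_h}^\infty\frac{\sigma W}{x^2}dx,
\label{TPhi}
\end{equation}
where the subscript $h$ indicates a horizon value.

\subsection{Mass functional and thermodynamics}

The first two equations in (\ref{eom}) give $[x(1-N)]'=nx^2N|\phi'|^2+u$. Finite mass therefore makes $u$, $x^2|\phi'|^2$ and hence $1-\sigma$ integrable. Since $1-\sigma$ is monotonic, $x(1-\sigma)\to0$, and so $x-P\to\mu$. Integrating the equation for $P$, we obtain
\begin{equation}
\mu=x_h+\int_{x_h}^\infty(1-\sigma+\sigma u)\,dx=K+q^2U+B,
\label{mass}
\end{equation}
with the non-negative terms
\begin{equation}
K=x_h+\int_{x_h}^\infty(1-\sigma)dx,\qquad U=\int_{x_h}^\infty\frac{\sigma W}{x^2}dx,\qquad B=\int_{x_h}^\infty\sigma x^{2/n}Vdx.
\end{equation}

We now go off shell. A \emph{profile} consists of a number $x_h>0$ and two functions on $[x_h,\infty)$: a locally absolutely continuous $\phi$ that tends to zero, and a right-continuous $\sigma>0$ that tends to one. They are required to satisfy
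\begin{equation}
\ln\frac{\sigma(y)}{\sigma(x)}\geq n\int_x^y z|\phi'(z)|^2dz\qquad\text{for }x_h\leq x<y.
\label{adm}
\end{equation}
In particular, $\sigma$ is non-decreasing. Static solutions saturate (\ref{adm}), while initial data with scalar momentum satisfy it as an inequality (see Appendix \ref{appB}). The advantage of the inequality is that it survives weak limits.

A \emph{configuration} is a profile together with a charge $q$, such that (\ref{mass}) is finite. Its $M$, $Q$ and $S$ are defined by (\ref{charges}), and $P(x)\equiv\int_{x_h}^x\sigma(1-u)dz$. We do not assume that $P$ is positive.

We shall need some elementary estimates. Integration by parts, (\ref{adm}) and the Cauchy-Schwarz inequality give
\[
K\geq x\left(1-\sigma(x)\right)+\int_x^\infty(1-\sigma)dz=\int_{(x,\infty)}z\,d\sigma\geq n\sigma(x)\int_x^\infty z^2|\phi'|^2dz\geq n\sigma(x)\,x|\phi(x)|^2.
\]
This proves the first two of the following bounds, and the third is Cauchy-Schwarz applied to (\ref{adm}):
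\begin{equation}
1-\sigma(x)\leq\frac{\mu}{x},\qquad |\phi(x)|^2\leq\frac{\mu}{nx\sigma(x)},\qquad |\phi(y)-\phi(x)|^2\leq\frac1n\ln\frac yx\,\ln\frac{\sigma(y)}{\sigma(x)}.
\label{est}
\end{equation}
A configuration can be \emph{truncated} at any $y\geq x_h$, by declaring $y$ to be the new horizon. By (\ref{mass}), the new mass parameter is
\begin{equation}
\mu+P(y)\geq y.
\label{trunc}
\end{equation}
The horizon can also be moved inwards, by continuing $\phi$ and $\sigma$ as constants.

For a reservoir at temperature $T$ and potential $\Phi$, the off-shell grand potential is $\G=M-TS-\Phi Q$, and it vanishes for flat space. We use the rescaled form
\begin{equation}
\Gamma\equiv\frac{2\G}{\gamma}=\mu-2\Phi q-\tau s,\qquad \tau\equiv\frac{4\pi T}{n},\qquad s(x_h)\equiv\frac{n}{n+1}x_h^{1+1/n}.
\end{equation}

Let us also obtain the Smarr formula. For a static black hole, (\ref{eom}) implies that the function $j=nx^2P|\phi'|^2+x\sigma(1-u)-P$ obeys
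\[
j'=-x\sigma\,\partial_xu=\frac{2q^2\sigma W}{x^2}-\frac2n\sigma x^{2/n}V.
\]
Thus $j$ has a limit at infinity. Now $x\sigma-P\to\mu$, and the rest of $j$ is $x$ times an integrable function, so the limit is $\mu$. For $T=T_H$ and $\Phi=\Phi_H$, we find $\mu-\tau r_hx_h=2q\Phi-2B/n$, that is,
\begin{equation}
n\Gamma=\tau s-2B.
\label{smarr}
\end{equation}

\subsection{Mass-to-charge ratio}

\subsubsection{Small charges}
\label{small}

We define $\Phi_*\equiv\inf M/|Q|$ over all charged configurations. By (\ref{mass}), $\mu\geq2|q|\sqrt{KU}$. Conversely, the rescaling $x\to\lambda x$ of a profile sends $(K,U,B)$ to $(\lambda K,U/\lambda,\lambda^{1+2/n}B)$. With $q=\lambda\sqrt{K/U}$, we get $M/Q\to\sqrt{KU}$ as $\lambda\to0$, provided that $B$ is finite.

This last restriction can be removed. Take a profile with $K<\infty$. Let $\phi$ go linearly from $\phi(y)$ to zero on $[y,2y]$ and vanish afterwards. Define $\sigma$ for $x\geq y$ by equality in (\ref{adm}), and multiply it by $e^{-\kappa}$ for $x<y$, where $\kappa=\frac32n|\phi(y)|^2$. The new profile has finite $B$, and $K$ increases by at most $2y\kappa$. This tends to zero as $y\to\infty$, because $y|\phi(y)|^2\leq\int_y^\infty z^2|\phi'|^2dz$. The new $U$ tends to the old one by dominated convergence. Therefore,
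\begin{equation}
\Phi_*^2=\inf_{\text{profiles}}KU.
\label{Phistar}
\end{equation}
In particular, $\Phi_*$ \emph{does not depend on the potential}, and it is approached by arbitrarily small configurations.

The profile $\phi=0$, $\sigma=1$ shows that $\Phi_*\leq1$, and Appendix \ref{appA} shows that $\Phi_*>0$. Consider next $x_h=1$ and $\phi=-\varepsilon\nabla W(0)\max(2-x,0)$, with equality in (\ref{adm}). Then
\begin{equation}
K=1+\mathcal{O}(\varepsilon^2),\qquad U=1-c_1\varepsilon+\mathcal{O}(\varepsilon^2),\qquad c_1=(1-\ln2)|\nabla W(0)|^2.
\label{trial}
\end{equation}
Hence $\Phi_*<1$ \emph{whenever} $\nabla W(0)\neq0$.

\subsubsection{Large charges}

At large charge the RN bound is recovered. More precisely, for every $\Phi_1<1$ there is a $q_1>0$ such that all configurations satisfy
\begin{equation}
\mu\geq2\Phi_1|q|\qquad\text{if }|q|\geq q_1.
\label{large}
\end{equation}
Suppose instead that there is a sequence with $|q_i|\to\infty$ and $\mu_i<2\Phi_1|q_i|$. Put $y=x/|q_i|$ and extend $\sigma_i$ by zero inside the horizon. Then (\ref{mass}) reads
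\[
\frac{\mu_i}{|q_i|}=\int_0^\infty f_i\,dy,\qquad f_i=1-\sigma_i+\frac{\sigma_iW(\phi_i)}{y^2}+|q_i|^{2/n}y^{2/n}\sigma_iV(\phi_i)\geq0.
\]
Fix $y$, and take any subsequence along which $f_i(y)$ has a finite limit and $\sigma_i(y)\to\bar\sigma$. If $\bar\sigma=0$, the limit is at least one. If $\bar\sigma>0$, then $\phi_i(y)$ is bounded by (\ref{est}) and $V(\phi_i(y))\to0$. By (H1), $\phi_i(y)\to0$, and the limit is at least $1-\bar\sigma+\bar\sigma/y^2$. It follows that $\liminf f_i(y)\geq\min(1,y^{-2})$. Fatou's lemma then gives $2\Phi_1\geq2$, a contradiction.

\section{Existence of thermodynamically stable black holes}
\label{sec3}

Assume that $\Phi_*<1$, and fix any $\Phi_0\in(\Phi_*,1)$. We are going to show that there are constants $T_0,c_0>0$ and a function $\Phi_c(T)$, with
\begin{equation}
\Phi_*-c_0T\leq\Phi_c(T)\leq\Phi_*,
\label{Phic}
\end{equation}
such that the following statements hold for $0<T<T_0$.
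\begin{itemize}
\item[(i)] For $\Phi_c(T)<|\Phi|<\Phi_0$, there is a static black hole with $T_H=T$, $\Phi_H=\Phi$, $\G<0$ and $M<|Q|$. It minimizes $\G$ among all configurations for which $Tr_h$ does not exceed a fixed positive constant.
\item[(ii)] Any two of these black holes at different $(T,\Phi)$ satisfy $\Delta T\Delta S+\Delta\Phi\Delta Q>0$. At almost every $(T,\Phi)$, the response functions $C_Q$, $C_\Phi$, $\epsilon_T$ and $\epsilon_S$ exist and are strictly positive.
\item[(iii)] Each of them has the lowest $\G$ among static black holes with the same $(T,\Phi)$, and the lowest $\F=M-TS$ among those with the same $(T,Q)$. It also has the largest entropy among all configurations with the same $(M,Q)$.
\item[(iv)] For $|\Phi|\leq\Phi_c(T)$, no static black hole has $\G<0$.
\item[(v)] The black holes in (i) have no exponentially growing, normalizable, spherically symmetric modes.
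\end{itemize}
Statement (v) is proved in Appendix \ref{appB}, and the others below.

\subsection{Minimum of the thermodynamic potential}
\label{minimum}

Choose $\Phi_1\in(\Phi_0,1)$, take $q_1$ from (\ref{large}), and set $\delta=1-\Phi_0/\Phi_1$. For $|\Phi|\leq\Phi_0$, every configuration obeys $2|\Phi q|\leq(1-\delta)\mu+2q_1$, and so
\begin{equation}
\Gamma\geq\delta\mu-2q_1-\tau s.
\label{coercive}
\end{equation}
We call a configuration \emph{small} if $\tau r_h\leq\delta/2$, that is, if $x_h\leq X\equiv(\delta/2\tau)^n$. Since $s\leq r_h\mu$, small configurations satisfy
\begin{equation}
\Gamma\geq\frac\delta2(\mu-\mu_1),\qquad \mu_1\equiv\frac{4q_1}{\delta}.
\label{barrier}
\end{equation}
We take $T_0$ low enough that $X>(n+1)\mu_1$.

Let $\Gamma_*(T,\Phi)$ be the infimum of $\Gamma$ over small configurations. Schwarzschild black holes with $r_h\to0$ show that $\Gamma_*\leq0$. By (\ref{barrier}), $\Gamma_*$ is finite and equals the infimum over the set $\{\mu\leq\mu_1\}$, which does not depend on $T$ or $\Phi$. As an infimum of affine functions, $\Gamma_*$ is concave, and hence continuous, on $(0,T_0)\times(-\Phi_0,\Phi_0)$. It is also even in $\Phi$.

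For $|\Phi|>\Phi_*$, the small configurations of Section \ref{small} give $\Gamma_*<0$. On the other hand, for $\mu\leq\mu_1$ we have
\begin{equation}
\Gamma\geq\mu\left(1-\frac{|\Phi|}{\Phi_*}-\tau\mu_1^{1/n}\right).
\label{flat}
\end{equation}
Thus $\Gamma_*$ vanishes exactly on an interval $|\Phi|\leq\Phi_c(T)$, and (\ref{Phic}) holds.

Now fix a point with $\Gamma_*<0$, and take a minimizing sequence with $\Gamma\leq\Gamma_*/2$. Replace each member by its truncation at the point of $[x_h,X]$ that gives the lowest $\Gamma$. By (\ref{barrier}), the new members have $x_h\leq\mu<\mu_1<X$. No further truncation lowers $\Gamma$, so (\ref{trunc}) implies
\begin{equation}
P(y)\geq\tau\left[s(y)-s(x_h)\right]\quad\text{for }x_h\leq y\leq X,\qquad \sigma_h(1-u_h)\geq\tau r_h,
\label{opt}
\end{equation}
where the second inequality follows from the first as $y\to x_h$.

We first bound the charge. From $\Gamma<0$ we get $(1-\delta/2)\mu<2\Phi_0|q|$, and therefore
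\begin{equation}
\mu<2\Phi_1|q|.
\label{over}
\end{equation}
By (\ref{large}), $|q|<q_1$. Moreover $\Gamma\geq-2|q|$, so $|q|\geq q_0\equiv|\Gamma_*|/4$.

Next, the horizon cannot shrink to zero. By (\ref{opt}), $u_h<1$, which gives $W(\phi_h)<x_h^2/q_0^2$ and $(V^nW)(\phi_h)<q_0^{-2}$. Put $\ell=\ln(2\mu_1/x_h)$. Condition (H3), with $L=q_0^{-2}$, yields
\begin{equation}
|\phi_h|\geq\frac{\ell}{a}-\mathcal{O}(1).
\end{equation}
But (\ref{opt}) also gives $\ln(1/\sigma_h)\leq\ell/n+\mathcal{O}(1)$. Since $|\phi(2\mu_1)|\leq1$ by (\ref{est}), the last bound in (\ref{est}) yields
\begin{equation}
|\phi_h|\leq\frac{\ell}{n}+\mathcal{O}(1).
\end{equation}
Because $a<n$, $\ell$ is bounded along the sequence. Hence $x_h\geq x_0>0$, and $\sigma_h\geq\tau x_0^{1/n}$.

We can now pass to the limit. Continue all members by constants down to $x_0$. By (\ref{adm}) and (\ref{est}), the integrals $\int x|\phi'|^2dx$ are bounded, and $\phi$ and $1-\sigma$ are bounded and decay uniformly. Along a subsequence, $x_h$ and $q$ converge, and $\phi$ converges uniformly and weakly in $H^1_{\rm loc}$. The monotonic functions $\sigma$ converge pointwise, by Helly's theorem. The right hand side of (\ref{adm}) is weakly lower semicontinuous, so the limit is a profile once $\sigma$ is made right-continuous. By Fatou's lemma, its mass (\ref{mass}) does not exceed the lower limit of the masses. The limit is therefore a small configuration with $\Gamma=\Gamma_*$.

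\subsection{Regularity and equations of motion}

Any minimizer satisfies (\ref{opt}), so $P>0$ on $(x_h,X]$. For $y>X>\mu$, (\ref{trunc}) gives $P(y)>0$ as well. Thus $P$ is positive everywhere outside the horizon.

This forces equality in (\ref{adm}). Indeed, let $\tilde\sigma=\exp(-n\int_x^\infty z|\phi'|^2dz)$. The ratio $\tilde\sigma/\sigma$ is bounded, non-increasing, and tends to one. It can therefore be written as $1+\nu((x,\infty))$, with $\nu$ a finite non-negative measure on $(x_h,\infty)$. By Fubini's theorem, replacing $\sigma$ with $\tilde\sigma$ changes $\mu$ by
\[
-\int_{x_h}^\infty\left(\frac{\tilde\sigma}{\sigma}-1\right)P'dx=-\int P\,d\nu.
\]
This is negative unless $\nu=0$. Hence $\sigma=\tilde\sigma$, which is the first equation in (\ref{eom}). The second holds by the definition of $P$.

Now vary $\phi$ by a smooth $\chi$ of bounded support, not necessarily zero at the horizon, keeping equality in (\ref{adm}). The change of $\ln\sigma$ is $-2n\int_x^\infty z\phi'\cdot\chi'dz$, and the first variation of $\mu$ is
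\begin{equation}
\int_{x_h}^\infty\left(2nxP\,\phi'\cdot\chi'+\sigma\nabla u\cdot\chi\right)dx.
\label{first}
\end{equation}
Its vanishing gives $2nxP\phi'=\int_{x_h}^x\sigma\nabla u\,dz$, which is the integrated scalar equation. We can write it as
\begin{equation}
\phi'(x)=\frac{\langle\sigma\nabla u\rangle}{2nx\,\langle\sigma(1-u)\rangle},\qquad \langle f\rangle\equiv\int_0^1f\big(x_h+v(x-x_h)\big)dv.
\end{equation}
The denominator is positive on all of $[x_h,\infty)$, including at the horizon, by (\ref{opt}). So $\phi$, and with it $\sigma$, is $C^1$ up to the horizon. Iterating, both are $C^m$ if $V$ and $W$ are $C^m$. At infinity, $1-\sigma=o(1/x)$ and $P=x-\mu+o(1)$. The metric thus agrees with the Schwarzschild-Tangherlini metric of mass $M$ up to terms $o(r^{-n})$.

Finally, $\Gamma$ is stationary when we change $q$, or move the horizon in either direction. This gives
\begin{equation}
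qU=\Phi,\qquad \sigma_h(1-u_h)=\tau r_h.
\end{equation}
By (\ref{TPhi}), these are the conditions $\Phi_H=\Phi$ and $T_H=T$. Every minimizer is therefore a static black hole in equilibrium with the reservoir. Together with (\ref{over}), this proves (i).

\subsection{Equation of state and local stability}

Take minimizers at two different points of the $(T,\Phi)$ plane, and use each as a competitor at the other point. Adding the two inequalities gives $\Delta T\Delta S+\Delta\Phi\Delta Q\geq0$. Equality would make the same black hole a minimizer at both points. This is impossible, because it has only one $T_H$ and one $\Phi_H$. Therefore
\begin{equation}
\Delta T\,\Delta S+\Delta\Phi\,\Delta Q>0.
\label{mono}
\end{equation}
In particular, $Q$ increases strictly with $\Phi$ along every isotherm, and $S$ increases strictly with $T$ at fixed $Q$ or at fixed $\Phi$.

To obtain the response functions, write $\G_*=\gamma\Gamma_*/2$, and let $Z=(S,Q)$ belong to a minimizer at $(T,\Phi)$. Freeze its functions $\phi$ and $\sigma$, continued inwards by constants, and vary only $x_h$ and $q$. Along this family, $\partial\mu/\partial x_h=\sigma_h(1-u_h)$ and $\partial\mu/\partial q=2qU$ are locally Lipschitz. There is thus a constant $A>0$ such that $\Delta M\leq T\Delta S+\Phi\Delta Q+\frac12A|\Delta Z|^2$ for small $\Delta Z$. Using the member with $\Delta Z=\xi/A$ as a competitor at the nearby point $(T,\Phi)+\xi$, we find
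\begin{equation}
\G_*\big((T,\Phi)+\xi\big)\leq\G_*(T,\Phi)-\xi\cdot Z-\frac{|\xi|^2}{2A}.
\label{strong}
\end{equation}

By Alexandrov's theorem, at almost every point a concave function has a second order Taylor expansion, and its supergradients have the corresponding first order expansion \cite{RW}. At such a point, (\ref{strong}) gives the first law $d\G_*=-SdT-Qd\Phi$. It also shows that the symmetric matrix $\mathsf{R}=\partial(S,Q)/\partial(T,\Phi)$ has eigenvalues at least $1/A$. Consequently,
\begin{equation}
C_\Phi=T\mathsf{R}_{11}>0,\qquad \epsilon_T=\mathsf{R}_{22}>0,\qquad C_Q=\frac{T\det\mathsf{R}}{\mathsf{R}_{22}}>0,\qquad \epsilon_S=\frac{\det\mathsf{R}}{\mathsf{R}_{11}}>0,
\end{equation}
which completes the proof of (ii).

\subsection{Phase diagram and global stability}

\subsubsection{Grand canonical ensemble: $\Phi$ fixed}
\label{grand}

Small static black holes have $\Gamma\geq\Gamma_*$ by definition. We now show that, after lowering $T_0$ if necessary, all the other static black holes with $T_H=T<T_0$ and $|\Phi_H|\leq\Phi_0$ have $\Gamma>0$.

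Suppose instead that there is a sequence of them with $\tau\to0$, $\tau r_h>\delta/2$ and $\Gamma\leq0$. Then $x_h\to\infty$. By (\ref{TPhi}), $\tau r_h\leq\sigma_h\leq1$, so $\sigma>\delta/2$ everywhere and $\tau s\leq x_h$. It follows from (\ref{coercive}) that $\mu=\mathcal{O}(x_h)$, and then $|q|\leq\mu/2\Phi_*=\mathcal{O}(x_h)$.

As functions of $y=x/x_h$, the scalars are uniformly bounded, equicontinuous and uniformly decaying, by (\ref{est}). In addition,
\[
\int_1^\infty V(\phi)\,dy\leq\frac{2B}{\delta\,x_h^{1+2/n}}\to0.
\]
By the Arzel\`a-Ascoli theorem and (H1), $\sup|\phi|\to0$. We can therefore use (H2).

Multiply the scalar equation by $\phi$ and integrate by parts. The boundary term $xP\phi\cdot\phi'$ vanishes at the horizon. It is non-positive along some sequence of radii going to infinity, because $|\phi|^2\to0$. Hence
\begin{equation}
c_VB\leq\int_{x_h}^\infty\sigma x^{2/n}\phi\cdot\nabla V\,dx\leq-q^2\int_{x_h}^\infty\frac{\sigma\,\phi\cdot\nabla W}{x^2}dx=o(x_h).
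\end{equation}
Since $\tau s\geq\delta x_h/4$, the Smarr formula (\ref{smarr}) gives $\Gamma>0$, a contradiction.

This proves (iv) and the first claim in (iii). At low temperature, flat space dominates for $|\Phi|<\Phi_c(T)$, and a stable black hole dominates for $\Phi_c(T)<|\Phi|<\Phi_0$. The black holes we have constructed are precisely the static ones of lowest $\G$, so they do not depend on the auxiliary cutoff $X$.

\subsubsection{Canonical ensemble: $Q$ fixed}

At fixed $Q$, differences of $\F$ equal differences of $\G$. A minimizer thus has the lowest $\F$ among small configurations with its charge. A static black hole at the same temperature that is not small has $\tau r_h\leq1$, so $\mu-\tau s\geq x_h/(n+1)>\mu_1$. Its free energy is therefore higher than that of the minimizer, for which $\mu<\mu_1$.

Likewise, any configuration with the same mass and charge as a minimizer is small, because $x_h\leq\mu<\mu_1$. It cannot have larger entropy, since it would then have lower $\G$. This completes the proof of (iii).

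\subsection{The case $\Phi_*=1$}

If $\Phi_*=1$, then $U\geq1/K$ by (\ref{Phistar}), and so $\mu\geq K+q^2/K$. Every configuration then satisfies
\begin{equation}
\mu\geq2|q|,\qquad x_h\leq K\leq\frac12\left(\mu+\sqrt{\mu^2-4q^2}\right).
\end{equation}
The last expression is the outer horizon of RN. Moreover, $x_h=K$ requires $\sigma=1$, and hence $\phi=0$. So RN is the unique configuration of maximal entropy for each $(M,Q)$. At positive temperature it has $\tau r_h=1-\Phi^2$, and thus $C_\Phi=-(n+1)S<0$.

We conclude that, \emph{under (H1)--(H3), the theory has a locally thermodynamically stable black hole that maximizes the entropy at its mass and charge if and only if $\Phi_*<1$.}

\section{Examples}
\label{sec4}

\subsection{Einstein-Maxwell-dilaton theory}

For one scalar with $W=e^{-2a\phi}$ and $a>0$, Appendix \ref{appA} gives
\begin{equation}
\Phi_*=\left(1+\frac{a^2}{n}\right)^{-1/2}.
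\label{expo}
\end{equation}
If $a<n$, every potential satisfying (H1) and (H2) produces stable black holes at low temperature in the same window $\Phi_*<|\Phi|<1$. A mass term $V\propto\phi^2$ is enough, however small the mass. If $a\geq n$, the same is true provided that $V^ne^{-2a\phi}\to\infty$ as $\phi\to+\infty$.

The hairy model of \cite{source} has $n=a=1$, its dilaton being $2\phi$, and
\begin{equation}
V=\Upsilon\left(4\phi+2\phi\cosh2\phi-3\sinh2\phi\right)=\Upsilon\sum_{m=5,7,\ldots}\frac{m-3}{m!}(2\phi)^m,\qquad\Upsilon>0.
\end{equation}
The even function $V(|\phi|)$ satisfies (H1)--(H3). Its minimizers have $\phi\geq0$, because otherwise the replacement $\phi\to|\phi|$ would lower $U$ without changing $K$ or $B$. They therefore solve the equations of the original model. We recover in this way stable black holes on the positive branch, for $1/\sqrt2<|\Phi|<1$, without using the exact solution.

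\subsection{Arbitrarily large stable black holes}

Suppose that $\nabla W(0)\neq0$ and that $V=\mathcal{O}(|\phi|^p)$ near the vacuum, with
\begin{equation}
(D-3)(p-1)>2.
\label{plarge}
\end{equation}
This includes quartic potentials in every $D\geq4$, and massive scalars in $D\geq6$. Rescale the profile (\ref{trial}) by $\lambda=q$, and choose $\varepsilon=\eta\,q^{-2/[n(p-1)]}$, with $\eta>0$ small and fixed. For large $q$,
\begin{equation}
\mu-2q=-c_1\varepsilon q+\mathcal{O}(\varepsilon^2q)+\mathcal{O}(\varepsilon^pq^{1+2/n})\leq-\frac12c_1\varepsilon q,
\end{equation}
and the right hand side tends to $-\infty$ by (\ref{plarge}). We can thus make $\Gamma_*$ as negative as we wish, by taking $\Phi<\Phi_0$ close to one and then $T$ low. Since $\Gamma\geq-2|q|$ and $\mu\geq2\Phi_*|q|$, a single theory contains stable black holes of arbitrarily large charge and mass.

In Section \ref{minimum}, (H3) was used only for $L=16/\Gamma_*^2$. These large black holes therefore exist even if (H3) holds for just one value of $L$, as happens when $V^nW$ tends to a positive constant at infinity.

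\section{Discussion}
\label{disc}

We have replaced the search for exactly solvable stable black holes by a criterion on the couplings. Within the class (H1)--(H3), the gauge coupling decides whether stable black holes of maximal entropy exist, and it fixes their window in $\Phi$ as $T\to0$. The potential is needed to restore the RN bound at large charge, but its shape does not affect this window. The criterion $\Phi_*<1$ says that some black holes lie below the extremality bound of the large ones. This is the mild form of the weak gravity conjecture \cite{AMNV,HHRR}, realized by black holes themselves. Our result shows that the link between stability and $M<|Q|$, noticed for one model in \cite{ABHRS}, is general.

Dominance over flat space is a stronger property than local stability, as the GB family of \cite{source} illustrates. For GB coupling $\alpha>0$, the thermodynamic quantities given there combine into
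\begin{equation}
\G=\frac{3\pi\alpha}{16}+\frac\pi8\left(1-\frac{4\Phi^2}{3}\right)\frac{r_+^2(r_+^2-3\alpha)}{r_+^2+\alpha}\geq\frac{\pi\alpha}{16}.
\end{equation}
Here we used $4\Phi^2\leq3$ and $r_+^2(r_+^2-3\alpha)+\alpha(r_+^2+\alpha)=(r_+^2-\alpha)^2$. In the grand canonical ensemble, those black holes are thus never preferred over flat space, while the ones constructed here always are.

Some restriction on the horizon size is unavoidable off shell, because very large Schwarzschild black holes make $\G$ unbounded below at any $T>0$. This is the nucleation instability of hot flat space \cite{GPY}. By (\ref{barrier}), our black holes are separated from that region by a barrier in $\G/T$ that grows at least as $T^{-(D-2)}$. This is the same power as for flat space itself.

Let us finally state the limits of the result. All comparisons are made within spherical symmetry and at the leading semiclassical order. We have not addressed rotation, non-spherical modes, or fragmentation into several black holes. The proof gives neither an explicit $T_0$ nor uniqueness of the minimizer. In particular, first order transitions between stable black holes are not excluded, which is why the response functions are asserted only almost everywhere, whereas (\ref{mono}) holds everywhere. When $\Phi_*=1$, we do not exclude locally stable black holes with less entropy than RN. The four-dimensional string coupling with a purely quadratic potential \cite{GregoryHarvey,HorneHorowitz,Benakli} lies just outside (H3), and our argument does not decide that case.

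\appendix

\section{Bounds on the mass-to-charge ratio}
\label{appA}

We adapt the fake superpotential argument, reviewed in \cite{HHRR}, to our off-shell configurations. Since $\Phi_*$ does not depend on the potential, we set $V=0$ in $u$, $P$ and $\mu$. Let $\W(\phi)$ be a $C^1$ function such that
\begin{equation}
\W^2+\frac1n|\nabla\W|^2\leq W.
\label{fake}
\end{equation}
For $q>0$, define $Y=\sigma(x-q\W)^2/x$. By (\ref{adm}), $d\sigma\geq nx|\phi'|^2\sigma\,dx$ as measures, and therefore
\begin{equation}
d(Y-P)\geq\frac\sigma n\left|n(x-q\W)\phi'-\frac{q\nabla\W}{x}\right|^2dx\geq0.
\label{bogo}
\end{equation}
At the horizon $Y-P=Y(x_h)\geq0$, and at infinity $Y-P\to\mu-2q\W(0)$. Hence $\Phi_*\geq\W(0)$. A small multiple of a bump function satisfies (\ref{fake}), so $\Phi_*>0$ always. If $W\geq1$ everywhere, the choice $\W=1$ gives $\Phi_*=1$.

For $W=e^{-2a\phi}$, put $b=n/(n+a^2)$. The function $\W=\sqrt b\,e^{-a\phi}$ saturates (\ref{fake}), so $\Phi_*\geq\sqrt b$. For the opposite inequality, we use the profile of the extremal dilaton black hole \cite{GM,GHS},
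\begin{equation}
x=\rho H^b,\qquad e^{a\phi}=H^{1-b},\qquad H=1+\frac1\rho,\qquad q=\sqrt b,
\end{equation}
with equality in (\ref{adm}). Here $q\W=bH^{b-1}$ and $\rho\,dx/d\rho=x-q\W>0$. It follows that
\[
nx(x-q\W)\phi'=nx\rho\frac{d\phi}{d\rho}=-aq\W,
\]
so both inequalities in (\ref{bogo}) are equalities. Cutting the profile off at $x_h$, we obtain $\mu=2q\sqrt b+Y(x_h)$, with $Y(x_h)\leq x_h$. The limit $x_h\to0$ proves (\ref{expo}).

\section{Spherically symmetric perturbations}
\label{appB}

The relation between radial pulsations and the second variation of the mass was established in \cite{BHS}. We verify it here for (\ref{action}). Let the functions in (\ref{ansatz}) depend on time, and put $\Pi=\partial_t\phi/(\sigma N)$. The charge is constant, the equation $P'=\sigma(1-u)$ is unchanged, and the other equations become
\begin{equation}
\frac{\sigma'}{\sigma}=nx|\phi'|^2+\frac{r^2|\Pi|^2}{nx},\qquad \frac{\partial_tN}{N}=-2nx\,\phi'\cdot\partial_t\phi,\qquad \frac{2r^2}{n}\partial_t\Pi=2n(xP\phi')'-\sigma\nabla u.
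\label{time}
\end{equation}

Consider a perturbation $\chi$ of the scalars with non-zero frequency. At linear order, the first equation is the static one, and the second changes $N$ by $-2nxN\phi'\cdot\chi$. This is also the change of $N$ under the off-shell variation used in (\ref{first}), at fixed $x_h$ and $q$. To see this, vary $P=\int_{x_h}^x\sigma(1-u)dz$, integrate by parts, and use the background scalar equation.

The right hand side of the last equation in (\ref{time}) is minus the Euler-Lagrange expression of $\mu$. For static fields, it equals $\sigma$ times
\[
2n\left[x^2N\phi''+x(N+1-u)\phi'\right]-\nabla u.
\]
Its linearization is therefore local, and we obtain
\begin{equation}
\frac{2r^2}{n\sigma N}\,\partial_t^2\chi=-\mathcal{L}\chi,\qquad \mathcal{L}\chi=-2n(xP\chi')'+\mathcal{U}\chi,
\end{equation}
with $\mathcal{U}$ a continuous symmetric matrix. For $\chi$ of compact support outside the horizon, $\int\chi\cdot\mathcal{L}\chi\,dx$ is the second variation of $\mu$ at fixed entropy and charge. It is non-negative for a minimizer.

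In terms of $r^{(n+1)/2}\chi$ and the tortoise coordinate $dr_*=dr/(\sigma N)$, the squared frequencies are the eigenvalues of a matrix Schr\"odinger operator on the whole line. We have shown that this operator is non-negative on test functions. Such an operator is essentially self-adjoint, by the Povzner-Wienholtz theorem \cite{CG}, and so its spectrum is non-negative. This proves (v).

\begin{thebibliography}{99}

\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43} (1975) 199.

\bibitem{York} J.~W.~York, Phys. Rev. D \textbf{33} (1986) 2092.

\bibitem{HawkingPage} S.~W.~Hawking and D.~N.~Page, Commun. Math. Phys. \textbf{87} (1983) 577.

\bibitem{source} D.~Astefanesei, R.~Ballesteros, P.~Cabrera, G.~Casanova and R.~Rojas, ``On the existence of thermodynamically stable asymptotically flat black holes,'' arXiv:2404.15566.

\bibitem{AAM} A.~Anabal\'on, D.~Astefanesei and R.~Mann, ``Exact asymptotically flat charged hairy black holes with a dilaton potential,'' JHEP \textbf{10} (2013) 184.

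\bibitem{ACGR} D.~Astefanesei, D.~Choque, F.~G\'omez and R.~Rojas, ``Thermodynamically stable asymptotically flat hairy black holes with a dilaton potential,'' arXiv:1901.01269.

\bibitem{ABHRS} D.~Astefanesei, J.~L.~Bl\'azquez-Salcedo, C.~Herdeiro, E.~Radu and N.~Sanchis-Gual, ``Dynamically and thermodynamically stable black holes in Einstein-Maxwell-dilaton gravity,'' arXiv:1912.02192.

\bibitem{ABGR} D.~Astefanesei, J.~L.~Bl\'azquez-Salcedo, F.~G\'omez and R.~Rojas, ``Thermodynamically stable asymptotically flat hairy black holes with a dilaton potential: the general case,'' arXiv:2009.01854.

\bibitem{GHM} H.~A.~Gonz\'alez, M.~Hassa\"{\i}ne and C.~Mart\'{\i}nez, ``Thermodynamics of charged black holes with a nonlinear electrodynamics source,'' arXiv:0909.1365.

\bibitem{SHR} N.~M.~Santos, C.~A.~R.~Herdeiro and E.~Radu, ``A little hair can make a big difference: thermodynamic stability of quasi-bald asymptotically-flat black holes,'' arXiv:2207.10089.

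\bibitem{GregoryHarvey} R.~Gregory and J.~A.~Harvey, ``Black holes with a massive dilaton,'' Phys. Rev. D \textbf{47} (1993) 2411.

\bibitem{HorneHorowitz} J.~H.~Horne and G.~T.~Horowitz, ``Black holes coupled to a massive dilaton,'' Nucl. Phys. B \textbf{399} (1993) 169.

\bibitem{HHRR} D.~Harlow, B.~Heidenreich, M.~Reece and T.~Rudelius, ``The weak gravity conjecture: a review,'' arXiv:2201.08380.

\bibitem{Benakli} K.~Benakli, ``How a small dilaton mass shifts black hole extremality,'' arXiv:2612.20989.

\bibitem{SudarskyWald} D.~Sudarsky and R.~M.~Wald, Phys. Rev. D \textbf{46} (1992) 1453.

\bibitem{HeuslerStraumann} M.~Heusler and N.~Straumann, Class. Quant. Grav. \textbf{9} (1992) 2177.

\bibitem{BBWY} H.~W.~Braden, J.~D.~Brown, B.~F.~Whiting and J.~W.~York, Phys. Rev. D \textbf{42} (1990) 3376.

\bibitem{AdSmax} ``Positive energy and the maximum entropy of AdS black holes,'' arXiv:2612.50912.

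\bibitem{RW} R.~T.~Rockafellar and R.~J.-B.~Wets, \emph{Variational Analysis}, Springer (1998), Chapter 13.

\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, JHEP \textbf{06} (2007) 060.

\bibitem{GPY} D.~J.~Gross, M.~J.~Perry and L.~G.~Yaffe, Phys. Rev. D \textbf{25} (1982) 330.

\bibitem{GM} G.~W.~Gibbons and K.~Maeda, Nucl. Phys. B \textbf{298} (1988) 741.

\bibitem{GHS} D.~Garfinkle, G.~T.~Horowitz and A.~Strominger, Phys. Rev. D \textbf{43} (1991) 3140.

\bibitem{BHS} O.~Brodbeck, M.~Heusler and N.~Straumann, ``Pulsation of spherically symmetric systems in general relativity,'' arXiv:gr-qc/9506027.

\bibitem{CG} S.~Clark and F.~Gesztesy, ``On Povzner-Wienholtz-type self-adjointness results for matrix-valued Sturm-Liouville operators,'' Proc. Roy. Soc. Edinburgh A \textbf{133} (2003) 747.

\end{thebibliography}

\end{document}
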